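\documentclass[english,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\car{{\cal R}}

\begin{document}

\title{Dynamical stabilization of inflation in $F({\cal R})$ supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

We study inflation along the real axis of chiral $F({\cal R})$
supergravity, keeping the pseudo-scalar partner $\chi$ of the scalaron
$\phi$. On a smooth plateau $\chi$ has the mass squared $-4H^2$, and
the theory has been regarded as unable to support inflation of the
Starobinsky type. We show that a tiny, rapid modulation of $F$ removes
this instability, with no new field and no non-chiral term in the action.
Every analytic potential that descends monotonically to a massive
Minkowski vacuum, including that of the two-scale model of Ketov and
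Tsujikawa, can be approximated arbitrarily well in this way, even with
polynomial $F$. If the slope of the potential is modulated with the
relative amplitude $b$, the mass squared of $\chi$ during slow roll
becomes $(9b^2-4)H^2$. We prove that this averaged description holds
uniformly in the wave number. Conversely, for any real $F$, stability
in the slow-roll limit requires $|\ddot{\phi}/(H\dot{\phi})|$ to reach
$\sqrt{2}$, and this constant is optimal. A stabilizing modulation of
frequency $\alpha H$ imprints oscillations of relative amplitude
larger than $\sqrt{8\pi/\alpha}$ on the scalar spectrum.
At perturbative values of $\alpha$ they must be kept away from the
CMB scales, which leaves a narrow window for realistic models.

\end{abstract}


\maketitle

\section{Introduction}

In the Starobinsky model \cite{Starobinsky} inflation is driven by a
degree of freedom of gravity itself, the scalaron. The most economical
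attempt to carry this idea over to supergravity is the chiral theory
of Ref.~\cite{Gates}, which is specified by one holomorphic function
$F(\car)$ of the curvature superfield. Ketov and Starobinsky
\cite{KS} proposed a cubic $F$ as a model of inflation.
Ketov and Tsujikawa \cite{KT} expressed its parameters through two
masses $M$ and $m$, compared it with the CMB data, and studied its
preheating. Their analysis of inflation was restricted to real fields,
for which they obtained an $f(R)$ gravity.

Later work did not support this reduction. Once the auxiliary vector
field is retained, $F(\car)$ supergravity is equivalent to no-scale
supergravity with one chiral multiplet \cite{FKV}.
The cubic term then gives a plateau of negative height \cite{ENO,FKP},
and Refs.~\cite{ENO,KTerada} concluded that this theory cannot realize
Starobinsky inflation. Other superpotentials give a positive plateau,
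but with this K\"ahler potential it is unstable in the pseudo-scalar
direction \cite{RS}. The instability is an instance of the bound of Covi
{\it et al.} \cite{Covi}, which forces the mass matrix to have a
negative eigenvalue of order $H^2$ wherever the potential is positive
and flat. The established remedies leave the chiral theory, by adding a
second multiplet \cite{Cecotti} or by deforming the K\"ahler
potential \cite{RS,KTerada2}.

In this paper we show that stable inflation along the real axis is
possible within the chiral theory. The bound of Ref.~\cite{Covi}
concerns the mass matrix at each point, whereas stability is a property
of the evolution. If the potential carries small ripples, holomorphy
gives the pseudo-scalar a large mass squared of alternating sign, which
confines it on average. We construct such models for any monotonic
analytic inflaton potential, and we prove that no wavelength is
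unstable when the ripples are fine enough. This gives the inflationary
potential of Ref.~\cite{KT} a stable realization in $F(\car)$
supergravity, although with a different $F$. We also find the exact
threshold for the acceleration of the scalaron below which no real $F$
can be stable in the slow-roll limit.

The underlying effect is that of the Kapitza pendulum and the Paul
trap \cite{Kapitza}. In cosmology, an oscillating field has been used
to hold another field at a maximum \cite{Locked} and to reverse the sign
of an axion potential \cite{Flip}. The closest work is that of Numasawa
and Yamazaki \cite{NY} on the Floquet stabilization of axions.
There the drive is damped by the expansion, so that the stabilized stage
is only logarithmically long. Here the drive is supplied by the slow roll
itself and does not redshift. Rippled inflaton potentials are familiar
from resonant models \cite{CEL,Flauger}, whose power spectrum we shall
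use. Stability in spite of a tachyonic mass matrix is also known for
rapidly turning trajectories \cite{Aragam}, but our trajectory is
a geodesic.

The plan is the following.
In Sec.~\ref{modelsec} we reconstruct $F$ from the potential on the
real axis. In Sec.~\ref{infsec} we derive the necessary condition for
stability and introduce the ripples.
Sec.~\ref{masssec} contains the proof of the averaging formula, and
Sec.~\ref{finitesec} deals with finite frequency and unlimited duration.
In Sec.~\ref{obssec} we discuss the observational consequences, and in
Sec.~\ref{presec} the stage after inflation.
We conclude in Sec.~\ref{consec}.
The reduced Planck mass is set to unity.

\section{Model}
\label{modelsec}

We start from the action
\be
S=\int d^4x\,d^2\theta\,{\cal E}\,F(\car)+{\rm H.c.}\,,
\label{action}
\ee
and define the Legendre transform $Z(Y)$ by
\be
F(\car)=Z(Y)-Y\car\,,\qquad \car=Z'(Y)\,.
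\label{legendre}
\ee
With a suitable constant normalization of $F$ and $\car$, the action
(\ref{action}) is equivalent to standard supergravity with
$K=-3\ln(Y+\bar{Y})$ and $W=Z(Y)$ \cite{FKV,FKP}.
Its complete scalar sector is given by
${\cal L}_{\rm kin}=3|\partial Y|^2/(Y+\bar{Y})^2$ and
\be
V=\frac{|Z'|^2}{3(Y+\bar{Y})}
-\frac{Z'\bar{Z}+\bar{Z}'Z}{(Y+\bar{Y})^2}\,.
\label{pot}
\ee
We write $Y=y+iz$ with $y>0$, and take $Z$ to be real on the real axis.
In the coordinates
\be
Y=e^{\sqrt{2/3}\,\phi}\,
\frac{1+i\sinh(\sqrt{2/3}\,\chi)}{\cosh(\sqrt{2/3}\,\chi)}
\ee
the kinetic term reads
\be
{\cal L}_{\rm kin}=\frac12\cosh^2(\sqrt{2/3}\,\chi)(\partial\phi)^2
+\frac12(\partial\chi)^2\,.
\label{kin}
\ee
The theory is even in $\chi$. Hence $\chi=0$ is a consistent truncation,
and $\delta\chi$ decouples from all other linear perturbations.

Let us introduce
\be
Q=yZ''-2Z'\,,\qquad P=2yZ'-3Z\,.
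\ee
On the real axis Eq.~(\ref{pot}) gives
\ba
& &V=\frac{Z'(yZ'-3Z)}{6y^2}\,,\qquad V_{,y}=\frac{PQ}{6y^3}\,,
\label{Vreal}\\
& &P^2=9Z^2+24y^3V\,,\label{Psq}\\
& &V_{,zz}=\frac{Z''^2-Z'Z'''}{3y}-\frac{Z'Z''-ZZ'''}{2y^2}\,.
\label{Vzz}
\ea
Since $P'=2Q+3Z'$ and $Q'=yZ'''-Z''$, the third derivative of $Z$
cancels in the sum
\be
V_{,yy}+V_{,zz}=\frac{2Q^2}{3y^3}+\frac{2ZQ}{y^4}-\frac{2V}{y^2}\,.
\ee
We multiply this by $2y^2/3$ and eliminate $Q$ by
Eqs.~(\ref{Vreal}) and (\ref{Psq}). The result is
\be
V_{,\phi\phi}+V_{,\chi\chi}=-\frac43V+4\sqrt{\frac23}\,sV_{,\phi}
+(1-s^2)\frac{V_{,\phi}^2}{V}\,,
\label{sumrule}
\ee
where $s=3Z/P$ obeys $|s|<1$ for $V>0$.
This is the form that the sum rule behind the bound of
Ref.~\cite{Covi} takes in our theory.

We place a supersymmetric Minkowski vacuum at $Y=1$ by imposing
$Z(1)=Z'(1)=0$. Because $(Z'/y^2)'=Q/y^3$ and $(yZ'-3Z)'=Q$,
the model is then determined by $Q$ through the two integrals
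\be
A=\int_1^y\frac{Q(x)}{x^3}\,dx\,,\qquad B=\int_1^yQ(x)\,dx\,,
\label{AB}
\ee
as
\be
Z=\frac{y^3A-B}{3}\,,\quad P=y^3A+B\,,\quad V=\frac{AB}{6}\,.
\label{ZAB}
\ee
If $Q>0$, then $V$ is positive for $y\neq1$ and monotonic on each side
of the vacuum. Moreover $Z''=Q/y+2yA$ is positive for $y\ge1$ and near
$y=1$, so that Eq.~(\ref{legendre}) defines a single-valued $F$ there.

We call a potential $V_0(\phi)$ {\it admissible} if it is real analytic
on an interval containing $\phi=0$, if
$V_0=m^2\phi^2/2+O(\phi^3)$ with $m>0$, and if $\phi V_{0,\phi}>0$ for
$\phi\neq0$. Every admissible potential arises from an analytic
$Q_0>0$. To see this, we solve Eq.~(\ref{Psq}) in the form
\be
2yZ'=3Z+{\rm sgn}(y-1)\sqrt{9Z^2+24y^3V_0}\,.
\label{recon}
\ee
With $x=y-1$ and $Z=xh(x)$ it becomes $(xh)'=x\,G(x,h)$, where
\be
G=\frac{3h+\sqrt{9h^2+24y^3V_0/x^2}}{2y}
\ee
is analytic near $x=h=0$. The equivalent equation
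$h(x)=x\int_0^1\sigma\,G(\sigma x,h(\sigma x))\,d\sigma$ is a
contraction on a small disk, so it has a holomorphic solution.
This solution extends over the whole interval, since the r.h.s. of
Eq.~(\ref{recon}) grows at most linearly in $Z$.
Finally $P$ and $V_{0,y}$ both have the sign of $y-1$, and hence
$Q_0>0$ by Eq.~(\ref{Vreal}). At the vacuum $Q_0(1)=G(0,0)=3m/\sqrt{2}$.

We shall use three admissible examples.

\begin{itemize}

\item (A) The choice $Q_0=3m/(\sqrt{2}\,Y^2)$ gives
\ba
Z_0&=&\frac{m}{4\sqrt{2}}\left(Y^3-4+\frac{3}{Y}\right),
\label{ZA}\\
V_0&=&\frac{3m^2}{16}\left(1-\frac1y\right)\left(1-\frac1{y^4}\right).
\ea
This is a plateau of the Starobinsky type, and $Z_0''>0$ for all $y>0$.
It escapes the argument of Ref.~\cite{ENO}, which assumes
$Z\sim Y^{3/2}$. From Eq.~(\ref{Vzz}) we find
\be
V_{0,\chi\chi}=\frac{m^2}{16}
\left(-4+\frac{14}{y}+\frac{4}{y^4}+\frac{2}{y^5}\right),
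\label{massA}
\ee
which is positive for $y\le7/2$ and negative on the plateau.

\item (B) The $f(R)$ model of Ref.~\cite{KT} has the Einstein-frame
potential $V_0=U/y^2$, where
\ba
y&=&1+\frac43f_2\xi+\frac23f_3\xi^2\,,\nonumber\\
U&=&\frac{21}{2}\xi^2+11f_2\xi^3+5f_3\xi^4\,.
\label{modelB}
\ea
Here $-\xi$ is the real field $X$ of that paper,
$f_2^2=63/(8m^2)$, and $f_3=15/M^2$. Since
\ba
y^3V_{0,\xi}&=&21\xi+33f_2\xi^2
+\left(6f_3+\tfrac{44}{3}f_2^2\right)\xi^3\nonumber\\
& &+\,6f_2f_3\xi^4\,,
\ea
the potential is admissible on an interval containing $y\ge1$,
for every $m/M$.

\item (C) The polynomial attractor \cite{KLpoly}
\be
V_0=\frac{m^2\phi^2}{2(1+\phi^2/\mu^2)}\,.
\ee

\end{itemize}

\section{Inflationary dynamics}
\label{infsec}

On the flat Friedmann background with $\chi=0$ we have
$3H^2=\dot{\phi}^2/2+V$, $\dot{H}=-\dot{\phi}^2/2$, and
$\ddot{\phi}+3H\dot{\phi}+V_{,\phi}=0$.
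By Eq.~(\ref{kin}) a Fourier mode of the pseudo-scalar obeys
\be
\ddot{\delta\chi}+3H\dot{\delta\chi}
+\left(\frac{k^2}{a^2}+m_\chi^2\right)\delta\chi=0\,,
\label{chieq}
\ee
with $m_\chi^2=V_{,\chi\chi}-2\dot{\phi}^2/3$.
The sum rule (\ref{sumrule}) turns this into
\be
m_\chi^2=-4H^2-V_{,\phi\phi}+4\sqrt{\frac23}\,sV_{,\phi}
+(1-s^2)\frac{V_{,\phi}^2}{V}\,.
\label{mchi}
\ee
On a smooth plateau $m_\chi^2\simeq-4H^2$, so that long-wavelength
modes grow as $\delta\chi\propto a$.

It is useful to remove $V_{,\phi\phi}$ from Eq.~(\ref{chieq}).
For $\dot{\phi}\neq0$ we define
\be
\gamma=\frac{\ddot{\phi}}{\dot{\phi}}
=-3H-\frac{V_{,\phi}}{\dot{\phi}}\,,\qquad
p=\dot{\delta\chi}+\gamma\,\delta\chi\,.
\label{gamma}
\ee
The time derivative of the scalaron equation gives
$-V_{,\phi\phi}=\dot{\gamma}+\gamma^2+3H\gamma+3\dot{H}$.
Then Eq.~(\ref{chieq}) is exactly equivalent to
\ba
\dot{\delta\chi}&=&p-\gamma\,\delta\chi\,,\nonumber\\
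\dot{p}&=&-(3H-\gamma)p
-\left(\frac{k^2}{a^2}+{\cal M}\right)\delta\chi\,,
\label{system}
\ea
where
\ba
{\cal M}&=&2\gamma^2-4H^2+\Sigma\,,\label{calM}\\
\Sigma&=&4\sqrt{\frac23}\,sV_{,\phi}
+(1-s^2)\frac{V_{,\phi}^2}{V}+3\dot{H}\,.
\ea
The acceleration of the scalaron enters ${\cal M}$ through the positive
term $2\gamma^2$, whatever its sign.

We first show that a large acceleration is necessary.
Let $N=\ln a$, $\epsilon=-\dot{H}/H^2$, and $\eta=\gamma/H$.
For $k=0$ the variable $u=p/(H\delta\chi)$ equals
$d\ln|\dot{\phi}\,\delta\chi|/dN$ and satisfies
\be
\frac{du}{dN}=4-2\eta^2-\frac{\Sigma}{H^2}
-(3-2\eta-\epsilon)u-u^2\,.
\label{riccati}
\ee
Suppose that $|\eta|\le\eta_*$ and $\epsilon\le\epsilon_*<1$ during
some stage. From $|V_{,\phi}|=|3+\eta|\sqrt{2\epsilon}\,H^2$,
$V=(3-\epsilon)H^2$, and $|s|<1$ we obtain $\Sigma/H^2\le\sigma_*$, with
\be
\sigma_*=\frac{8}{\sqrt{3}}(3+\eta_*)\sqrt{\epsilon_*}
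+\frac{2(3+\eta_*)^2\epsilon_*}{3-\epsilon_*}\,.
\ee
If $2\eta_*^2+\sigma_*<4$, the equation
\be
\lambda^2+(3+2\eta_*)\lambda=4-2\eta_*^2-\sigma_*
\ee
has a positive root $\lambda$. The r.h.s. of Eq.~(\ref{riccati}) is
non-negative at $u=\lambda$, so a solution that starts with
$u\ge\lambda$ keeps this property. Therefore
\be
|\dot{\phi}\,\delta\chi|\ge|\dot{\phi}\,\delta\chi|_i\,
e^{\lambda(N-N_i)}\,.
\label{growth}
\ee
This holds for every real $F$. Unless the speed of the scalaron itself
grows exponentially, the real axis is unstable. In the limit
$\epsilon_*\to0$, stability at a roughly constant speed thus requires
\be
\sup|\eta|\ge\sqrt{2}\,.
\label{necessary}
\ee

The condition (\ref{necessary}) is compatible with an almost constant
speed if $\eta$ oscillates rapidly. To arrange this, we take an
admissible $V_0$ and a solution of that model which rolls with
$\dot{\phi}<0$ from $\phi_i$ to $\phi_f>0$. The subscript $0$ will denote
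quantities on this solution, regarded as functions of $\phi$.
We then choose
\be
Q=Q_0\left[1+b(\phi)\,w\big(\alpha n(\phi)\big)\right]+O(\alpha^{-1})\,,
\label{ripple}
\ee
where $\alpha$ is a large number and the other functions are as follows.
\begin{itemize}
\item The envelope $b$ is smooth, obeys $0\le b<1$, and vanishes for
$\phi\le\phi_f$.
\item The wave form $w$ is a real trigonometric polynomial with zero
mean and $|w|\le1$. Our main choice is the cosine.
\item The phase $n$ is smooth, and its first and second derivatives
with respect to the conformal time $\tau_0$ do not vanish on
$[\phi_f,\phi_i]$.
\end{itemize}
The last condition holds for $n=N_0$, because
$d^2N/d\tau^2=a^2H^2(1-\epsilon)>0$ during inflation.
The ripples then pass at the frequency $\alpha H$. On the plateau of
the model (A) one may take $n=3y/2$, so that
\be
Q=\frac{3m}{\sqrt{2}\,Y^2}\left[1+b\cos\frac{3\alpha Y}{2}\right].
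\ee

The remainder in Eq.~(\ref{ripple}) allows us to make $F$ a polynomial.
We first drop the remainder and construct a smooth $F$ from
Eqs.~(\ref{legendre}) and (\ref{ZAB}), on a compact interval where
$Z''>0$. At fixed $\alpha$ we approximate $F'''$ uniformly by a real
polynomial and integrate three times, keeping the values of $F$, $F'$,
and $F''$ at $\car=0$. This preserves the vacuum. It changes $Q$ and $Q'$
by as little as we wish, and we make both changes smaller than $1/\alpha$.
No information away from the real axis is needed, since the background
and the linear perturbations involve only $Z,\dots,Z'''$ on that axis.

In what follows the constants implied by $O(\cdot)$ may depend on $V_0$,
on the reference solution, and on $b$, $w$, $n$, but not on $\alpha$ or $k$.
One integration by parts in Eq.~(\ref{AB}) shows that $A-A_0$ and $B-B_0$
are $O(\alpha^{-1})$. Equations (\ref{Vreal}) and (\ref{ZAB}) then give,
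on $[\phi_f,\phi_i]$,
\ba
& &V=V_0+O(\alpha^{-1})\,,\qquad s=s_0+O(\alpha^{-1})\,,\nonumber\\
& &V_{,\phi}=V_{0,\phi}\,(1+bw)+O(\alpha^{-1})\,.
\label{Vripple}
\ea
Since $b<1$, the potential remains monotonic for large $\alpha$.

The energy density $\rho=3H^2$ obeys
\be
\frac{d\rho}{d\phi}=\sqrt{6\rho(\rho-V)}\,,
\label{rhoeq}
\ee
which does not contain $V_{,\phi}$. We take $\rho=\rho_0$, $a=a_0=1$, and
$\tau=\tau_0=0$ at $\phi_i$. As $\rho_0-V_0$ is bounded away from zero,
Gronwall's inequality gives $\rho=\rho_0+O(\alpha^{-1})$.
It follows that $\dot{\phi}$, $H$, $a$, $\tau$, and $d\tau/d\phi$ all
differ from their reference values by $O(\alpha^{-1})$.
Linearizing Eq.~(\ref{rhoeq}) gives $d\ln\delta\rho/dN=-(3+\epsilon)$, so
the solution is an attractor within the real axis.
The acceleration, on the other hand, changes at order one:
\be
\gamma=\gamma_0-\frac{bV_{0,\phi}}{\dot{\phi}_0}\,w+O(\alpha^{-1})\,.
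\label{gammaripple}
\ee

\section{Effective mass of the pseudo-scalar}
\label{masssec}

We substitute Eqs.~(\ref{Vripple}) and (\ref{gammaripple}) into the
system (\ref{system}) and average the coefficients over the period of $w$.
This replaces $\gamma$ by $\gamma_0$ and ${\cal M}$ by
${\cal M}_0+\Delta m^2$, where
\be
\Delta m^2=b^2\,\overline{w^2}\,V_{0,\phi}^2
\left(\frac{2}{\dot{\phi}_0^2}+\frac{1-s_0^2}{V_0}\right),
\label{Deltam}
\ee
and the bar denotes the mean value. The averaged system is therefore
Eq.~(\ref{chieq}) on the smooth background, with the mass squared
\be
m_{\rm eff}^2=m_{\chi,0}^2+\Delta m^2\,.
\label{meff}
\ee

Averaging could fail for modes in parametric resonance with the ripples,
$k/a\simeq\alpha H/2$. We now prove that it holds for all $k$ at once.
Let $\kappa=\sqrt{k^2+1}$ and $X=(\kappa\,\delta\chi/a,\ p)^T$.
The system (\ref{system}) becomes $\dot{X}=(\kappa J/a+{\cal A})X$, with
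\be
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
{\cal A}=\begin{pmatrix}-H-\gamma&0\\[2pt]
\dfrac{1-a^2{\cal M}}{a\kappa}&\gamma-3H\end{pmatrix}.
\ee
Let $U_k(\phi)$ be the matrix that propagates $X$ from $\phi_i$ to $\phi$,
and let $\bar{U}_k(\phi)$ be its counterpart for the averaged system.
Our claim is that
\be
U_k=e^{\kappa(\tau-\tau_0)J}
\left[\bar{U}_k+O(\alpha^{-1/2})\right]
\label{main}
\ee
uniformly for $k\ge0$ and $\phi\in[\phi_f,\phi_i]$.
The prefactor is a rotation by an angle $O(\kappa/\alpha)$, which does
not change $|X|$.

To prove Eq.~(\ref{main}) we set $X=e^{\kappa\tau J}\tilde{X}$. Then
\be
\frac{d\tilde{X}}{d\phi}={\cal B}\tilde{X}\,,\qquad
{\cal B}=\frac{1}{\dot{\phi}}\,e^{-\kappa\tau J}{\cal A}\,e^{\kappa\tau J}\,.
\ee
We define $\bar{\cal B}$ in the same way from the averaged system, using
$\tau_0$. Both matrices are bounded uniformly in $k$ and $\alpha$.
Up to $O(\alpha^{-1})$, the entries of ${\cal B}-\bar{\cal B}$ are finite
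sums of terms of the two types
\ba
{\rm (i)}& & g\,e^{i(j\alpha n+2l\kappa\tau)}\,,
\qquad j\neq0\,,\quad l=0,\pm1\,,\nonumber\\
{\rm (ii)}& & g\left(e^{2il\kappa\tau}-e^{2il\kappa\tau_0}\right),
\qquad l=\pm1\,.\nonumber
\ea
Here $j$ runs over a fixed finite set of integers, and the functions
$g(\phi)$ are uniformly bounded together with their first derivatives.

We estimate the integrals of these terms by van der Corput's lemma
\cite{Stein}. For a real phase $\Phi$ on any interval, it states that
\be
\left|\int g\,e^{i\Phi}\right|\le C_\Phi
\left(\sup|g|+\int|g'|\right),
\ee
where $C_\Phi=8\Lambda^{-1/2}$ if $|\Phi''|\ge\Lambda$, and
$C_\Phi=3\Lambda^{-1}$ if $\Phi'$ is monotonic with $|\Phi'|\ge\Lambda$.
We use $\tau_0$ as the integration variable, and absorb the factor
$e^{2il\kappa(\tau-\tau_0)}$ into $g$. The total variation of this
factor is $O(\kappa/\alpha)$, because
$d(\tau-\tau_0)/d\phi=O(\alpha^{-1})$.

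In a term of type (i) the phase is now $\Phi=j\alpha n+2l\kappa\tau_0$,
and $|\Phi''|$ is bounded below by a constant times $\alpha$.
Let $C=\max|j\,dn/d\tau_0|$. If $l=0$ or $\kappa\le C\alpha$, the
amplitude has bounded variation, and the integral is $O(\alpha^{-1/2})$.
Otherwise $\Phi'$ is monotonic with $|\Phi'|\ge\kappa$, and the integral
is $O[(1+\kappa/\alpha)/\kappa]=O(\alpha^{-1})$.
A term of type (ii) is itself $O(\kappa/\alpha)$, while the lemma bounds
the integral of each of its two parts by $O(\kappa^{-1}+\alpha^{-1})$.
We use the first estimate for $\kappa\le\sqrt{\alpha}$ and the second
for $\kappa>\sqrt{\alpha}$. Altogether,
\be
{\cal I}(\phi)\equiv\int_{\phi_i}^{\phi}({\cal B}-\bar{\cal B})\,d\phi
=O(\alpha^{-1/2})\,.
\ee
The substitution $\tilde{X}=(1+{\cal I})\hat{X}$ gives
\be
\frac{d\hat{X}}{d\phi}=(1+{\cal I})^{-1}
(\bar{\cal B}+{\cal B}{\cal I})\hat{X}
=\left[\bar{\cal B}+O(\alpha^{-1/2})\right]\hat{X}\,.
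\ee
Gronwall's inequality now yields Eq.~(\ref{main}).

The same proof applies to the curvature perturbation $\zeta$, which obeys
$(a^3\epsilon\dot{\zeta})^{\cdot}+a\epsilon k^2\zeta=0$.
For $q=\dot{\phi}\zeta/H$ and $p_\zeta=\dot{\phi}\dot{\zeta}/H$ this reads
\be
\dot{q}=p_\zeta+\tilde{\gamma}q\,,\qquad
\dot{p}_\zeta=-(3H+\tilde{\gamma})p_\zeta-\frac{k^2}{a^2}q\,,
\label{zetasys}
\ee
where $\tilde{\gamma}=\gamma+\epsilon H$. It is the system (\ref{system})
with $\gamma\to-\tilde{\gamma}$ and ${\cal M}=0$.
Since it is linear in $\gamma$, its average is the equation of the smooth
model. The tensor modes correspond to $\gamma={\cal M}=0$.
Thus, in the limit $\alpha\to\infty$, the only effect of the ripples on
the linear bosonic dynamics is the mass shift (\ref{Deltam}).

During slow roll $V_{0,\phi}\simeq-3H\dot{\phi}_0$, so that
$\eta\simeq3bw$ and $m_{\rm eff}^2\simeq(18b^2\overline{w^2}-4)H^2$.
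The corrections are of order $\sqrt{\epsilon_0}\,H^2$ and $V_{0,\phi\phi}$.
For the cosine we obtain
\be
m_{\rm eff}^2\simeq(9b^2-4)H^2\,.
\label{cosmass}
\ee
The pseudo-scalar is therefore stabilized, with the potential remaining
monotonic, in the range
\be
\frac23<b<1\,.
\label{brange}
\ee
More precisely, Eq.~(\ref{Deltam}) can be solved for an envelope $b<1$
that makes $m_{\rm eff}^2=cH^2$ throughout the slow-roll stage, for any
constant $0<c<5$ and sufficiently small slow-roll parameters.
Then the energy
\be
E=\dot{\delta\chi}^2+\left(\frac{k^2}{a^2}+m_{\rm eff}^2\right)\delta\chi^2
\label{energy}
\ee
of every averaged mode is non-increasing. The value $b=5/6$ gives
$c\simeq9/4$, for which long-wavelength modes decay essentially as
$a^{-3/2}$.

We can also see that the constant in Eq.~(\ref{necessary}) is optimal.
The Fej\'er means of a square wave are allowed wave forms, and their
$\overline{w^2}$ tends to 1. Hence $m_{\rm eff}^2$ can be made positive
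with $\sup|\eta|\simeq3b$ arbitrarily close to $\sqrt{2}$.

The following heuristic picture may be helpful.
Over a few wavelengths the ripple is the harmonic function
$bV_{0,\phi}f\sin(\phi/f)\cosh(\chi/f)$, where $f=|\dot{\phi}|/(\alpha H)$.
An observer rolling with the scalaron sees an alternating saddle.
Kapitza's formula \cite{Kapitza} assigns to it the potential
$(bV_{0,\phi}f/2\dot{\phi})^2\cosh(2\chi/f)$, whose curvature is the
first term of Eq.~(\ref{Deltam}). The linear approximation is thus
expected to hold for $|\chi|\lesssim f$. The relative height of the
ripples is only $2\epsilon b/\alpha$, which is a few parts in $10^6$
for the model (A) with $\alpha=150$.

\section{Stability at finite frequency}
\label{finitesec}

The constant in Eq.~(\ref{main}) depends on the duration of the stage
considered. To show that the mechanism does not wear out, and that
moderate values of $\alpha$ suffice, we turn to the de Sitter limit.
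In this limit $H$, $V_{0,\phi}$, and $b$ are constant, $\Sigma=0$,
and $n$ is linear in $\phi$. We take $w=\cos\vartheta$ with
$\vartheta=\alpha n$. The speed $v=\dot{\phi}/\dot{\phi}_0$ obeys
\be
v'=3(1+b\cos\vartheta-v)\,,\qquad \vartheta'=\alpha v\,,
\label{veq}
\ee
and $\eta=v'/v$. In this section a prime means $d/dN$.
The interval $[1-b,1+b]$ is invariant, so Eq.~(\ref{veq}) has a periodic
solution with values in it. We use this solution as the background.

Let $\delta=\max|v-1|$. Integrating
$\alpha v\,dv/d\vartheta=3(1+b\cos\vartheta-v)$ over a period shows that
$v-1$ has zero mean in $\vartheta$. A $2\pi$-periodic function with zero
mean is bounded by $\pi/2$ times its maximal slope, so that
\be
\delta\le\frac{3\pi}{2\alpha}\,\frac{b+\delta}{1-\delta}\,.
\label{deltab}
\ee
In particular $\delta=O(\alpha^{-1})$, and the proof of Eq.~(\ref{main})
applies to each e-fold. Different e-folds are related by a rescaling of
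$k$ and a shift of $\vartheta$, on which the estimates do not depend.

For $b>2/3$ the energy (\ref{energy}) of an averaged mode obeys
$\dot{E}=-6H\dot{\delta\chi}^2-2H(k/a)^2\delta\chi^2$.
Over one e-fold it decreases strictly for every non-zero solution, by
a factor that tends to $e^{-4}$ as $k\to\infty$. By compactness, this
factor has an upper bound smaller than 1 that is independent of $k$.
For the exact solution we define $E$ with $p$ in place of
$\dot{\delta\chi}$. The rotation in Eq.~(\ref{main}) changes $E$ only
by a relative amount $O(\alpha^{-1})$, since $E-|X|^2=O(\kappa^{-2})|X|^2$.
Hence, for sufficiently large $\alpha$, the exact evolution over one
e-fold is a uniform contraction as well. All Fourier modes then decay
exponentially in this norm for an unlimited time.

For the homogeneous mode we can give an explicit frequency.
Let us take
\be
b=5/6\,,\qquad \alpha\ge150\,.
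\label{explicit}
\ee
Starting from $\delta\le5/6$, four iterations of Eq.~(\ref{deltab}) give
$\delta<0.315$, $0.053$, $0.0294$, and $0.028$.
We have $\eta=3[b\cos\vartheta-(v-1)]/v$ and $dN=d\vartheta/(\alpha v)$.
The triangle inequality then bounds the time average of $\eta^2$ as
\be
\langle\eta^2\rangle\ge
9\left(\frac{b}{\sqrt{2}}-\delta\right)^2
\frac{1-\delta}{(1+\delta)^3}>2.53\,.
\label{lower}
\ee

The period $L$ in e-folds satisfies
$L\le2\pi/[\alpha(1-\delta)]<0.044$. The product of the two Floquet
multipliers of the system (\ref{system}) at $k=0$ is $e^{-3L}<1$.
Suppose that one of them has modulus at least 1. Then it is real,
and it has a real Floquet solution, for which
\be
u'=4-2\eta^2-(3-2\eta)u-u^2\,.
\label{ric2}
\ee
Since $|\eta|<2.66$, we have $|(\arctan u)'|<15$.
Consecutive zeros of $\delta\chi$ are therefore more than $\pi/15>L$
apart. A zero of a Floquet solution would recur after one period, so
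there is none. Thus $u$ is periodic. The multiplier equals
$e^{L\langle u\rangle}$, and hence $\langle u\rangle\ge0$.

Now we introduce the periodic weight
\be
g(N)=3\int_0^\infty e^{-3\sigma}\,\frac{v^2(N+\sigma)}{v^2(N)}\,d\sigma\,,
\ee
which obeys $g'=(3-2\eta)g-3$. Together with Eq.~(\ref{ric2}) this gives
$(gu)'=g(4-2\eta^2)-gu^2-3u$. Taking the average, we obtain
$\langle g(\eta^2-2)\rangle\le0$. The weight lies between
$[(1-\delta)/(1+\delta)]^2$ and its inverse, so that
\be
\langle\eta^2\rangle\le2\left(\frac{1+\delta}{1-\delta}\right)^4<2.51\,.
\ee
This contradicts Eq.~(\ref{lower}). For the parameters (\ref{explicit})
both multipliers therefore lie inside the unit circle, and the real axis
is a linear attractor of the homogeneous dynamics.

\section{Observational tests}
\label{obssec}

In this section we work to leading order in the slow-roll approximation,
and $N_*$ is the number of e-foldings from horizon exit to the end of
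inflation. By Sec.~\ref{masssec}, the scalar and tensor spectra tend to
those of $V_0$ as $\alpha\to\infty$. The trajectory does not turn, so
$\delta\chi$ does not source $\zeta$ at linear order.

For the model (A) we have $n_{\rm s}=1-2/N_*$ and $r=12/N_*^2$, which
give $0.964$ and $0.004$ at $N_*=55$. The normalization
${\cal P}_{\rm s}=2.1\times10^{-9}$ fixes $m\simeq2.6\times10^{-5}$.
The model (B) has the spectra of the $f(R)$ gravity studied in
Ref.~\cite{KT}. For the model (C) with $\mu\ll1$ we have
\be
n_{\rm s}=1-\frac{3}{2N_*}\,,\qquad r=\frac{\sqrt{2}\,\mu}{N_*^{3/2}}\,,
\ee
so that $n_{\rm s}=0.973$ at $N_*=55$.
The Planck, ACT, SPT, and BICEP/Keck data give
$n_{\rm s}=0.9682\pm0.0032$ and $r<0.034$, and the addition of DESI
shifts the index to $0.9728\pm0.0029$ \cite{Balkenhol}.
The smooth spectra of these models cover both values.

At finite $\alpha$ the resonance leaves a trace.
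For a real solution of Eq.~(\ref{zetasys}), the combination
$\psi=a^2(kq/a+ip_\zeta)$ obeys
$\dot{\psi}=-i(k/a)\psi+(\tilde{\gamma}+H)\bar{\psi}$.
The oscillating part of $\tilde{\gamma}$ is $3bH\cos\alpha N$.
To first order it produces the Bogoliubov coefficient
\be
|\beta|=\left|\,3b\int dN\,e^{2ik\tau}\cos\alpha N\right|
\simeq\frac{3b}{2}\sqrt{\frac{2\pi}{\alpha}}\,,
\ee
where the stationary point is at $k=\alpha aH/2$.
This reproduces the known spectrum \cite{Flauger}
\be
{\cal P}_{\rm s}={\cal P}_{{\rm s},0}
\left[1+\delta_{\rm s}\cos(\alpha\ln k+{\rm const})\right],
\ee
with $\delta_{\rm s}=3b\sqrt{2\pi/\alpha}$. Combining it with
Eq.~(\ref{cosmass}), we find a relation between the feature and the mass
of the pseudo-scalar:
\be
\frac{m_{\rm eff}^2}{H^2}=\frac{\alpha\,\delta_{\rm s}^2}{2\pi}-4\,.
\ee
Stability is therefore equivalent to
\be
\delta_{\rm s}>\sqrt{8\pi/\alpha}\,.
\label{feature}
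\ee
For a general wave form the condition is
$\sum_j j\alpha\,\delta_{{\rm s},j}^2>8\pi$, where $\delta_{{\rm s},j}$
is the amplitude of the $j$-th harmonic.

In the linear theory the feature can be made arbitrarily small by raising
$\alpha$. The interactions limit this freedom. The usual condition
$\alpha H<4\pi f$ for perturbative control \cite{Behbahani} amounts to
$\alpha^2<2/\sqrt{{\cal P}_{\rm s}}$, i.e.\ $\alpha\lesssim210$, and it
is relaxed only logarithmically \cite{Cutoff}.
Equation (\ref{feature}) then requires $\delta_{\rm s}\gtrsim0.35$.
Planck limits such oscillations to about $0.03$ for frequencies up to
$10^{2.1}$ \cite{Ballardini}, and an analysis extending to $200$ finds no
robust signal \cite{Hannestad}. The ripples should thus be absent while
the best measured CMB modes pass through the resonance.

The envelope $b(\phi)$ allows this. If $b$ vanishes for $\Delta N$
e-folds, then a band of wave numbers of logarithmic width $\Delta N$ never
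meets the resonance and retains the smooth spectrum.
We can only estimate the cost. A gap of $\Delta N=4.6$ protects two
decades, such as $0.0025<k/{\rm Mpc}^{-1}<0.25$.
During the gap the pseudo-scalar grows from about $H/(2\pi)$ by a factor
of about $e^{\Delta N}$, so that
\be
\frac{|\chi|}{f}\sim e^{\Delta N}\alpha\sqrt{{\cal P}_{\rm s}}\simeq0.7
\ee
for $\alpha=150$. This is at the edge of the linear regime.
Outside the band, the parameters $\alpha=150$ and $b=5/6$ give rapid
oscillations with $\delta_{\rm s}\simeq0.5$, and they raise the mean power
by $2|\beta|^2\simeq13\%$. These estimates identify a narrow window around
$\alpha\simeq150$--$200$, but they do not establish agreement with all
data. That would require a likelihood analysis including small scales
and non-Gaussianity, which we have not performed.

\section{Preheating after inflation}
\label{presec}

The ripples can be switched off before inflation ends. In the model (A),
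for example, Eq.~(\ref{massA}) shows that the transverse curvature of the
potential is already positive for $y\le7/2$.
Below $\phi_f$ the function $Z$ and its first three derivatives differ
from those of $Z_0$ by $O(\alpha^{-1})$, and so do the background
variables on arrival at $\phi_f$. Over any finite time, the subsequent
background and each Fourier mode therefore converge to those of the smooth
model.

Suppose that $V_0$ exceeds the energy density $\rho(\phi_f)$ at both ends
of the interval on which $F$ has been constructed. In the model (A) this
can always be arranged, because $V_0\to\infty$ as $y\to0$ and $Z_0''$
stays positive. Since $\dot{\rho}=-3H\dot{\phi}^2$, the field remains in
the interval. The only critical point there is $\phi=0$, so LaSalle's
invariance principle implies that the solution tends to the supersymmetric
Minkowski vacuum. At this point $V\simeq m^2(\phi^2+\chi^2)/2$ has a strict
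minimum, and neighbouring solutions with $\chi\neq0$ are captured as well.

The couplings relevant to preheating follow from Eq.~(\ref{mchi}).
Let $V_0=m^2\phi^2/2+g_3\phi^3+\cdots$. Since $s=O(\phi)$, the masses of
the two perturbations are, to first order in the amplitude,
\be
m_\phi^2=m^2+6g_3\phi\,,\qquad m_\chi^2=m^2+2g_3\phi\,.
\label{premass}
\ee
In the model (B) with $m\gg M$, the inversion of Eq.~(\ref{modelB}) gives
$V_0\simeq(m^2\phi^2/2)[1-(3f_3/4f_2^2)\sqrt{2/3}\,\phi]$, and hence
\be
g_3\simeq-\frac{5\sqrt{6}}{21}\,\frac{m^4}{M^2}\,.
\ee
Up to the convention $\phi\to-\phi$, Eq.~(\ref{premass}) then reproduces
both Mathieu equations of Ref.~\cite{KT} at leading order in $M/m$.
They now follow from the complete supergravity potential, in a model with
a stable inflationary stage. At the large amplitudes of the broad resonance
found in Ref.~\cite{KT}, the field reaches the branch point of $V_0$ at
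$y=1-7M^2/(20m^2)$. Our construction does not cover that regime.

\section{Conclusions}
\label{consec}

We have shown that chiral $F(\car)$ supergravity admits stable inflation
along the real axis, including inflation of the Starobinsky type.
For any admissible potential, the choice (\ref{ripple}) gives a real, and
if desired polynomial, function $F$ with arbitrarily close background
evolution and linear spectra. The pseudo-scalar acquires the mass shift
(\ref{Deltam}), which overcomes its tachyonic mass in the range
(\ref{brange}). The error estimate (\ref{main}) is uniform in the wave
number. In the de Sitter limit the stability persists indefinitely, and
for the homogeneous mode we verified it at all $\alpha\ge150$ with
$b=5/6$. The bound of Ref.~\cite{Covi} is respected at every instant,
but it does not imply an instability.

We have also found what stability costs. For every real $F$, the growth
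law (\ref{growth}) holds unless $|\eta|$ reaches $\sqrt{2}$ in the
slow-roll limit, and our models approach this threshold.
When the acceleration is supplied by rapid ripples, the scalar spectrum
contains oscillations obeying Eq.~(\ref{feature}). Together with
perturbative control, this makes the scenario tightly constrained and
testable.

Several questions remain open. Our functions $F$ are designed for the
purpose, and the results do not rescue the cubic $F$ of
Refs.~\cite{KS,KT}. The stability that we proved is linear, and for the
polynomial approximants we have no estimate of the width of the basin of
attraction. We have worked at tree level in the bosonic sector. In the
model (A) the gravitino mass $m_{3/2}\simeq my^{3/2}/16$ is much larger
than $H$ on the plateau, so radiative corrections deserve a separate
study. Finally, a nonlinear treatment of the gap described in
Sec.~\ref{obssec} is needed to decide whether the remaining observational
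window survives.

\end{document}
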